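\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\zz}{\langle z\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
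\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Global $tt^*$ geometry for toric orbifolds without positivity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $tt^*$-geometry of projective toric orbifolds whose anticanonical class need not be nef. It always exists near the large volume limit and along the entire forward Euler flow, and it glues under crepant transformations. We compute the asymptotic position of its boundary and deduce a necessary and sufficient condition for it to exist on the whole K\"ahler moduli space. For a smooth toric surface the condition is that the fan has at most twelve rays.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with real and Hermitian structures in mirror symmetry for toric orbifolds. Since Givental's work \cite{Gi98}, the quantum $\mathcal D$-module of a toric variety has been described by a family of Laurent polynomials, its Landau-Ginzburg model. For weak Fano toric orbifolds this description was established by Iritani \cite{Ir09a}, including the integral structures. It was extended to logarithmic Frobenius manifolds by Reichelt and Sevenheck \cite{RS15} for manifolds and by Mann and Reichelt \cite{MR16} for orbifolds. Coates, Corti, Iritani and Tseng \cite{CCIT20} removed the positivity assumption, and Iritani \cite{Ir20} used their result to compare birational models over a global moduli space. In this generality only some of the critical points of the mirror belong to quantum cohomology. Moreover, the isomorphisms of \cite{CCIT20,Ir20} are formal in the variable $z$, so they do not directly transport a real structure.

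A real structure is needed for the $tt^*$-geometry of Cecotti and Vafa \cite{CV91}, which in Hertling's language \cite{He03} is a variation of pure and polarized TERP-structures. Iritani \cite{Ir09b} proved that suitable real structures on quantum cohomology are pure and polarized near the large volume limit. The global results for toric varieties rest on Sabbah's theorem on tame functions \cite{Sa08}; see also \cite{Gu26} for projective spaces. In this way $tt^*$-geometry was obtained in \cite{RS15,MR16} on a Zariski open subset of the K\"ahler moduli space, and in \cite{MR16} the geometries of an orbifold and of a crepant resolution were glued. The hypotheses there are that $c_1$ is nef and that the orbifold cohomology is generated in degree at most two. If $c_1$ is not nef, Sabbah's theorem concerns a bundle of larger rank than the quantum $\mathcal D$-module.

Here we treat an arbitrary projective toric orbifold $\cX$. We show that its big quantum $\mathcal D$-module has a canonical real structure, which is pure and polarized on a neighborhood of the large volume limit and on the whole forward Euler orbit of this neighborhood (Theorem \ref{thm:A}). The gluing theorem of Mann and Reichelt extends to all chains of crepant transformations, without any positivity assumption (Theorem \ref{thm:crepant}).

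One would like the $tt^*$-geometry to exist on the whole K\"ahler moduli space, as it does in the nef case. This is false in general, and our main result (Theorem \ref{thm:main}) says exactly when it is true. For a toric manifold, every analytic continuation of the small quantum $\mathcal D$-module is pure and polarized if and only if the following two conditions hold:
\begin{itemize}
\item the genus zero two-point Gromov-Witten invariants vanish in all classes $d$ with $c_1\cdot d<0$;
\item for a K\"ahler class $\omega$, all classes $\omega+sc_1$ with $s\geq0$ satisfy the hard Lefschetz theorem.
\end{itemize}
Neither condition implies the other, and together they are strictly weaker than nefness. For a surface they mean $c_1^2\geq 0$. For orbifolds, the analogous conditions characterize existence along complete Euler orbits, and existence on every analytic continuation when the parameters generate the orbifold cohomology. When the conditions fail, we determine to leading order where the $tt^*$-geometry ends (Proposition \ref{prop:slope}).

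The paper is organized as follows. Section \ref{sec:toric} collects facts on toric orbifolds and secondary fans. In Section \ref{sec:terp} we attach to a TERP-structure the scale at which it stops being pure and polarized, and show that the logarithm of this scale is plurisubharmonic. Section \ref{sec:stokes} contains the main estimate (Proposition \ref{prop:trunc}), which allows us to discard distant critical values. It is based on Dubrovin's Riemann-Hilbert problem \cite{Du93} and is a quantitative relative of Mochizuki's reduction from wild to tame harmonic bundles \cite{Mo11}. We apply it to the Landau-Ginzburg model in Section \ref{sec:LG} and pass to quantum cohomology in Section \ref{sec:QC}. The global statements are proved in Section \ref{sec:global}.

\section{Toric preliminaries}\label{sec:toric}

\subsection{Toric orbifolds}
Let $N=\Z^n$. A projective toric orbifold $\cX$ is given by a projective simplicial fan $\Sigma$ in $N_\R$ and a non-zero lattice point $a_i$ on each ray \cite{BCS05}. We write $X$ for the coarse moduli space and $c_1=c_1(T\cX)$. The orbifold cohomology is
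\[
H=H^*_{orb}(\cX,\C)=\bigoplus_{v\in Box(\Sigma)}H^*(X_v,\C),
\]
where $X_v\subset X$ is a toric subvariety of dimension $n_v$ and $H^{2p}(X_v)$ is placed in degree $2(p+\iota_v)$. There is an involution $v\mapsto v'$ with $X_{v'}=X_v$ and $\iota_v+\iota_{v'}=n-n_v$. The orbifold Poincar\'e pairing pairs $H^*(X_v)$ with $H^*(X_{v'})$. In the presentation of \cite{BCS05}, the space $H$ is spanned by classes $\phi_a$, $a\in N$.

Each $H^*(X_v)$ is generated from its unit $1_v$ by the action of $H^2(X)$. Let $f_v(\xi)$ be the age of a line bundle $\xi$ along $X_v$. The characters $\xi\mapsto e^{2\pi if_v(\xi)}$ of $\Pic(\cX)$ are pairwise distinct, because in the quotient presentation of $\cX$ different sectors come from different group elements. The characters of $v$ and $v'$ are complex conjugate.

\begin{defn}
A class $\omega\in H^2(X,\R)$ is called Lefschetz if $\omega^{n_v-2p}:H^{2p}(X_v)\to H^{2n_v-2p}(X_v)$ is bijective for all $v$ and all $p\leq n_v/2$.
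\end{defn}
This is an open condition, and it holds for K\"ahler classes.

We say that two projective toric orbifolds differ by a \emph{crepant transformation} if their fans refine a projective fan $\overline\Sigma$, and some function $\varphi$ which is linear on the cones of $\overline\Sigma$ equals $1$ on the points $a_i$ of both. Projective crepant resolutions and flops are examples.

\subsection{The secondary fan}
We consider finitely many orbifolds at a time and fix a finite set $A\subset N$. We take it so large that for each of them $A$ contains all $a_i$ and the $\phi_a$, $a\in A$, span $H$. We also require that $A$ contains the exponents of all monomials in $x_1,\ldots,x_n$ of degree at most three.

The torus $(\C^*)^n$ acts on $\C^A$ with weights $A$. Put $\cT=(\C^*)^A/(\C^*)^n$. A point $y\in\cT$ is a closed orbit $Y_y=\{(y_ax^a)_{a\in A}\}\subset\C^A$. For $w\in\C^A$ set
\[
W(w)=\sum_{a\in A}w_a,\qquad \partial W(w)=\sum_{a\in A}w_a\,a\in\C^n.
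\]
The restriction of $W$ to $Y_y$ is the Laurent polynomial $W_y=\sum y_ax^a$, and $\partial W$ restricts to its logarithmic gradient.

For $\nu\in\R^A_{>0}$ consider the convex function
\[
\eta_\nu(v)=\min\Big\{\nu\cdot l\;\Big|\; l\in\R^A_{\geq0},\ \sum l_aa=v\Big\}.
\]
Its domains of linearity form a projective fan $\Sigma_\nu$. Let $A_\nu=\{a\mid\eta_\nu(a)=\nu_a\}$. A vector $l$ attains the minimum if and only if it is supported in $A_\nu\cap\sigma$ for some $\sigma\in\Sigma_\nu$; we then call it minimal. Two such $\nu$ lie in the relative interior of the same cone of the secondary fan exactly when they give the same pair $(\Sigma_\nu,A_\nu)$, see \cite[Chapter 14]{CLS11}. Let $\overline\cT\supset\cT$ be the toric variety of the secondary fan, as in \cite{Ir20}. The pair $(\Sigma,\{a_i\})$ determines a torus fixed point $p_\cX\in\overline\cT$, the large volume limit of $\cX$.

For $b\in\overline\cT$ let $Y_b\subset\C^A$ be the set of all limits of points of $Y_y$ for $y\to b$.

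\begin{defn}
The crepant locus $\cM_0\subset\overline\cT$ consists of the points $b$ which are fixed by the scaling $(y_a)\mapsto(ry_a)$, $r\in\C^*$, and for which $\partial W$ has no zero on $Y_b\setminus\{0\}$.
\end{defn}

\begin{lem}\label{lem:M0}
The point $p_\cX$ lies in $\cM_0$. If $\cX$ and $\cX'$ differ by a crepant transformation, then $p_\cX$ and $p_{\cX'}$ lie in the same connected component of $\cM_0$.
\end{lem}
\begin{proof}
Let $\nu\in\Z^A_{>0}$, $c\in(\C^*)^A$ and $b=\lim_{\epsilon\to0}(c_a\epsilon^{\nu_a})$. Suppose that $l,l'\in\N^A$ satisfy $\sum l_aa=\sum l'_aa$ and that $l'$ is minimal. Then $y^{l-l'}$ is regular at $b$. Its value there is $c^{l-l'}$ if $l$ is minimal and $0$ otherwise. Every $l$ has a positive multiple which admits such an $l'$, and $w^l=y^{l-l'}w^{l'}$ on $Y_y$. Hence a point of $Y_b$ is supported in some $A_\nu\cap\sigma$ and lies in the closure of $\{(c_ax^a)_{a\in A_\nu\cap\sigma}\}$. This closure is the union of the analogous sets for the faces of $\sigma$. So $\partial W$ has no zero on $Y_b\setminus\{0\}$ provided that none of the polynomials
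\begin{equation}\label{eq:faces}
\sum_{a\in A_\nu\cap\sigma}c_ax^a,\qquad 0\neq\sigma\in\Sigma_\nu,
\end{equation}
has a critical point. This holds at $p_\cX$, where their exponents are linearly independent.

For the second claim choose an integral strictly convex support function $\eta$ for $\overline\Sigma$ which is positive outside $0$. Let $\nu=\eta$ on the points $a_i$ of both orbifolds and $\nu>\eta$ on the rest of $A$. Then $\nu$ lies in both closed maximal cones, so the closure of the corresponding orbit $O\subset\overline\cT$ contains $p_\cX$ and $p_{\cX'}$. Adding $\epsilon(1,\ldots,1)$ to $\nu$ replaces $\eta$ by $\eta+\epsilon\varphi$ and preserves $(\Sigma_\nu,A_\nu)$ for small $\epsilon$. Therefore $O$ is fixed by scaling. The polynomials \eqref{eq:faces} are quasi-homogeneous of degree one with respect to $\varphi$, so they vanish at their critical points. By Bertini's theorem there are none for general $c$. Thus $\cM_0$ contains a dense Zariski open subset of $O$, and this subset is connected.
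\end{proof}

\section{TERP-structures and their rescalings}\label{sec:terp}

\subsection{Harmonic frames}
We normalize the weight to zero, as in \cite{Ir09b}; weight $n$ is recovered by a twist with $(-z)^{n/2}$. A \emph{TEP-structure} of rank $m$ on a complex manifold $M$ consists of a holomorphic bundle $\cH$ on $\C_z\times M$, a flat connection $\nabla$ with a pole of Poincar\'e rank one along $z=0$, and a flat, symmetric pairing $P:\cH_{(z,b)}\times\cH_{(-z,b)}\to\C$ which is holomorphic and non-degenerate on $\C_z\times M$. A \emph{real structure} is a flat real form on $\C_z^*\times M$ on which $P$ is real. Together they form a variation of TERP-structures.

Fix $b\in M$ and a frame of $\cH_b=\cH|_{\C_z\times\{b\}}$. The pairing is given by an entire matrix $\mathsf P(z)$. On $|z|=1$ the conjugation is $f\mapsto\mathsf K(z)\overline f$, with $\mathsf K$ holomorphic on $\C^*$. The structure $\cH_b$ is \emph{pure} if the bundle on $\PP^1$ with transition function $\mathsf K$ is trivial. The pairing is then constant and non-degenerate on the real global sections, and $\cH_b$ is \emph{polarized} if it is positive definite there. We abbreviate ``pure and polarized'' to \emph{positive}. Thus $\cH_b$ is positive if and only if it has a frame $\be$ over $\C_z$ which is real on $|z|=1$ and satisfies $P(\be_i,\be_j)=\delta_{ij}$. Such a \emph{harmonic frame} is unique up to $O(m,\R)$. We give every fiber $\cH_{(z,b)}$ the Hermitian metric in which $\be$ is orthonormal.

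These notions depend only on the pair $(\mathsf K,\mathsf P)$.

\begin{lem}\label{lem:limit}
Consider a sequence of such pairs which converges locally uniformly to another one.
\begin{enumerate}
\item If the limit is pure, then almost all members are pure and have the same signature as the limit. In the positive case their harmonic frames are bounded on $|z|=1$.
\item Suppose that all members are positive and that the harmonic frames, or their inverses, are bounded on $|z|=1$. Then the limit is positive, and a subsequence of the frames converges to a harmonic frame.
\end{enumerate}
\end{lem}
\begin{proof}
The first point holds because the Birkhoff factorization exists on an open set of loops and is continuous there. For the second, $\be(z)^{-1}=\be(-z)^T\mathsf P(-z)$ shows that the two hypotheses are equivalent. The frames are bounded on $|z|\leq1$ by the maximum principle. They are locally bounded on $\C$ because $\be(z)=\mathsf K(z)\overline{\be(1/\bar z)}$. Now apply Montel's theorem.
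\end{proof}

Consider a positive variation over a disc with coordinate $\zeta$. In harmonic frames we have
\begin{equation}\label{eq:ttstar}
\nabla_\zeta=D_\zeta+z^{-1}C,\qquad\nabla_{\bar\zeta}=D_{\bar\zeta}+zC^*,\qquad D_{\bar\zeta}C=0,\qquad[D_\zeta,D_{\bar\zeta}]=-[C,C^*],
\end{equation}
where $D$ is an orthogonal connection and $C$ is the Higgs field \cite[Theorem 2.19]{He03}. Let $\lambda_i$ be the eigenvalues of $C$. Schur's theorem gives $C=C_0+C_1$, with $C_0$ diagonal and $C_1$ strictly upper triangular in some unitary basis. Using the Hilbert-Schmidt norm, put
\[
f=|C_1|^2=|C|^2-\sum|\lambda_i|^2.
\]
In this section and the next, $c$ denotes positive constants which depend only on $m$. The following estimates are variants of those of Simpson \cite{Si90}. We include the proof since their uniformity matters.

\begin{lem}\label{lem:simpson}
Let the variation be positive on the disc $|\zeta|<R$.
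\begin{enumerate}
\item If $|z|=1$ and $\psi\neq0$ is flat over $\{z\}\times\{|\zeta|<R\}$, then $\log|\psi|$ is subharmonic.
\item If $\sum|\lambda_i|^2\leq a^2$ on the disc, then $|C(0)|^2\leq a^2+cR^{-2}$.
\item If the $\lambda_i$ are constant, with mutual distances at least $\delta$, then $f(0)\leq cR^{-2}(1+\delta^2R^2)^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
From \eqref{eq:ttstar} we get $\partial|\psi|^2=-2\bar z\langle C\psi,\psi\rangle$ and $\partial\bar\partial|\psi|^2=2|C\psi|^2+2|C^*\psi|^2$. The first point follows by the Cauchy-Schwarz inequality.

The same equations give $\partial\bar\partial|C|^2=|D_\zeta C|^2+|[C,C^*]|^2$. Let $\Pi_k$ be the projection onto the first $k$ vectors of the Schur basis. Then $\tr(\Pi_k[C,C^*])=|\Pi_kC(1-\Pi_k)|^2$, so $f\leq c|[C,C^*]|$. Hence $g=|C|^2-a^2\leq f$ satisfies $\partial\bar\partial g\geq g^2/c$ wherever $g>0$. With this value of $c$, the function $G=6cR^2(R^2-|\zeta|^2)^{-2}$ satisfies $\partial\bar\partial G\leq G^2/c$. So $g-G$ has no positive maximum. Applying this on slightly smaller discs proves the second point.

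In the third case $[C_0,C_1^*]$ and $[C_1,C_0^*]$ are strictly lower and strictly upper triangular, each of norm at least $\delta\sqrt f$. Therefore $\delta\sqrt f\leq|[C,C^*]|+2f\leq c|[C,C^*]|$, and $\partial\bar\partial f\geq\delta^2f/c$. The mean of $f$ on $|\zeta|=R/2$ is thus at least $(1+\delta^2R^2/c)f(0)$. By the second point it is at most $cR^{-2}$.
\end{proof}

\subsection{The threshold}
For $r\in\C^*$ let $\cH^r_b$ be the pull-back of $\cH_b$ under $z\mapsto z/r$. These form a variation over $\C^*\times M$, and positivity depends only on $|r|$ and $b$ (cf.\ \cite[Section 4]{HS07}).

\begin{defn}
The threshold of $\cH$ at $b$ is
\[
\varrho(b)=\inf\{s\in\R\mid\cH_b^r\text{ is positive whenever }|r|\geq e^s\}\in[-\infty,+\infty].
\]
\end{defn}
If $\varrho(b)<0$, then $\cH_b^r$ is positive for all $|r|\geq1$. The equality $\varrho(b)=-\infty$ means positivity at all scales. We allow plurisubharmonic functions to be identically $-\infty$. The next proof follows Hartogs' classical disc argument.

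\begin{prop}\label{prop:psh}
If $\varrho$ is locally bounded above on $M$, then it is plurisubharmonic.
\end{prop}
\begin{proof}
Positivity is an open condition, so the local bound makes $\varrho$ upper semicontinuous. Let $\zeta\mapsto b(\zeta)$ be a closed holomorphic disc, and let $g$ be a polynomial with $\varrho(b(\zeta))<\Re g(\zeta)$ on the boundary. For $x\geq0$ consider the variation over the disc with fibers $\cH_{b(\zeta)}^{\exp(g(\zeta)+x)}$. It is positive on the boundary for every $x$.

The set of those $x$ for which it is positive on the whole disc is open and contains all large $x$. It is also closed. Indeed, choose over $|z|=1$ a frame which is flat in $\zeta$ and continuous in $(z,x)$. For bounded $x$ its norm is bounded on the boundary, hence on the disc by Lemma \ref{lem:simpson}(1), and Lemma \ref{lem:limit}(2) applies. The set is therefore $[0,\infty)$, which means that $\varrho(b(\zeta))\leq\Re g(\zeta)$ on the disc.
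\end{proof}

\begin{lem}\label{lem:remove}
Let $Z\subset M$ be a nowhere dense analytic subset. Then $\varrho(b)\leq\limsup_{b'\to b,\,b'\notin Z}\varrho(b')$ for $b\in Z$.
\end{lem}
\begin{proof}
It suffices to show that a variation on a disc which is positive for $\zeta\neq0$ is positive at $0$. In the coordinate $\log\zeta$ the eigenvalues of the Higgs field are $O(|\zeta|)$. Lemma \ref{lem:simpson}(2), on discs of radius $\frac12\log|\zeta|^{-1}$, shows that its norm tends to $0$. By \eqref{eq:ttstar}, flat sections over $|z|=1$ satisfy $\log|\psi|=o(\log|\zeta|^{-1})$. Being subharmonic, $\log|\psi|$ is bounded by its maximum on a circle around $0$. We conclude by Lemma \ref{lem:limit}(2).
\end{proof}

We shall also use the maximum principle in the following form.

\begin{lem}\label{lem:max}
Let $\cB$ be an analytic neighborhood of a point $b$ of an irreducible affine variety. Let $g\neq0$ be a regular function whose zero set $Z$ contains the singular locus. There are a neighborhood $\cB'$ of $b$ and a compact set $K\subset\cB\setminus Z$ with the following property. If $u$ is plurisubharmonic on $\cB\setminus Z$ and $u+\epsilon\log|g|$ is locally bounded above on $\cB$ for every $\epsilon>0$, then $\sup_{\cB'\setminus Z}u\leq\sup_Ku$.
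\end{lem}
\begin{proof}
Take a resolution on which $g$ is locally a monomial times a unit. Cover the fiber over $b$ by finitely many small coordinate polydiscs, and let $K$ be the image of their distinguished boundaries. The function $u+\epsilon\log|g|$ extends plurisubharmonically to the polydiscs. Apply the maximum principle and let $\epsilon\to0$.
\end{proof}

\section{Stokes data and their truncation}\label{sec:stokes}

\subsection{The Riemann-Hilbert problem}
A point of a TEP-structure is called \emph{simple} if the eigenvalues $u_1,\ldots,u_m$ of $-z^2\nabla_{\partial_z}$ at $z=0$ are distinct. It is called \emph{generic} if moreover the $m(m-1)$ Stokes rays $\R_{>0}(u_j-u_i)$ are distinct. We recall the standard description at a simple point; see \cite{Ba00}, \cite{Sa07} and \cite[Sections 8 and 10]{HS07}.

Choose a $P$-orthonormal eigenbasis $\epsilon_i$ at $z=0$; it is unique up to signs. There are unique formal flat sections $e^{-u_i/z}\hat\psi_i$ with $\hat\psi_i=\epsilon_i+O(z)$. For a direction $\theta$ which is not a Stokes direction, Borel summation gives flat sections $\psi^\theta_i$ with $P(\psi_i^\theta,\psi_j^{\theta+\pi})=\delta_{ij}$. When $\theta$ crosses a Stokes ray $\ell$ counterclockwise, they change by
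\[
\psi^+=\psi^-K_\ell,\qquad K_\ell=1+\sum_{u_j-u_i\in\ell}s_{ij}E_{ji},
\]
where the $E_{ji}$ are the elementary matrices. At a generic point $s_{ji}=-s_{ij}$. The Stokes matrix, defined by $\psi^{\theta+\pi}=\psi^\theta\,\mathbb S$, is the ordered product of the $K_\ell$ over a half-plane. It determines these factors once the order of the rays is known.

In a family the $\hat\psi_i$ are locally uniformly of Gevrey class one and the $\psi_i^\theta$ are flat, so $\mathbb S$ is locally constant. Conversely, distinct holomorphic functions $u_i$ and a constant Stokes matrix define locally a TEP-structure. It is unique up to a unique isomorphism respecting the $\epsilon_i$.

Suppose that $M$ is connected and that the $s_{ij}$ are real at one simple point. Then they are real at all simple points, since these form the complement of a proper analytic subset. The real span of the $\psi_i^\theta$ is a real structure there, and it extends flatly to $\C^*_z\times M$. We call it the \emph{canonical real structure}, and we use it throughout this section.

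Put $\zz=|z|+|z|^{-1}$. Call a matrix function $\Phi$ \emph{symmetric} if
\[
\Phi(1/\bar z)=\overline{\Phi(z)}\qquad\text{and}\qquad\Phi(-z)^T\Phi(z)=1.
\]
Given a jump matrix $J$ on a union of rays, a \emph{solution} is an invertible matrix function which is holomorphic off the rays, is continuous on each closed sector in $\PP^1$, and satisfies $\Phi_+=\Phi_-J$. The next lemma is the formulation of Dubrovin \cite{Du93}.

\begin{lem}\label{lem:RH}
A simple point is positive if and only if the jumps
\begin{equation}\label{eq:jump}
J(z)=1+\sum_{u_j-u_i\in\ell}s_{ij}e^{-|u_i-u_j|\zz}E_{ji},\qquad z\in\ell,
\end{equation}
admit a symmetric solution $\Phi$.
\end{lem}
\begin{proof}
Relate $\be$ and $\Phi$ by
\[
\psi^{\arg z}(z)=\be(z)\,\Phi(z)\,\mathrm{diag}(e^{-u_i/z-\bar u_iz}).
\]
Then $\be$ is a holomorphic frame on $\C$ exactly when $\Phi$ has the jumps \eqref{eq:jump} and is continuous and invertible up to $0$. The diagonal factor is real on $|z|=1$. By Schwarz reflection, reality of $\be$ is equivalent to the first symmetry. Orthonormality is equivalent to the second.
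\end{proof}

\begin{lem}\label{lem:small}
Let $\Gamma=-\Gamma$ be a union of at most $m^2$ rays, and let $J:\Gamma\to SL_m(\C)$ be symmetric. Assume that $J-1$ extends holomorphically to narrow sectors around the rays and decays exponentially there at $0$ and $\infty$. If $|J-1|\leq e^{-a\zz}$ on $\Gamma$ with $a\geq c$, then a symmetric solution exists. It can be chosen to tend to $1$ as $a\to\infty$, uniformly at a fixed distance from $\Gamma$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the Cauchy transform of $\Gamma$. The norm of its boundary value $\mathcal C_-$ on $L^2(\Gamma)$ is bounded in terms of the number of rays. So for $a\geq c$ the Neumann series gives a small solution of $\chi=\mathcal C_-((1+\chi)(J-1))$. Then $Y=1+\mathcal C((1+\chi)(J-1))$ has jump $J$. Moving the rays slightly shows that $Y$ is continuous on the closed sectors. We have $Y(\infty)=1$. Also $Y(0)$ is close to $1$, because $(J-1)/z$ is small in $L^1$ and $L^2$.

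By Liouville's theorem $\det Y=1$, and solutions are unique up to a constant left factor. Hence $Y(-z)^TY(z)=1$ and $\overline{Y(1/\bar z)}=gY(z)$, where $g=\overline{Y(0)}$ satisfies $g^Tg=g\bar g=1$. The principal square root $g^{1/2}$ satisfies the same relations, so $g^{1/2}Y$ is symmetric.
\end{proof}

\begin{cor}\label{cor:simplepsh}
The threshold of the canonical real structure is plurisubharmonic on the set of simple points.
\end{cor}
\begin{proof}
Near a simple point the $s_{ij}$ take finitely many values and the $|u_i-u_j|$ are bounded below. Rescaling multiplies the $u_i$ by $r$ and preserves the $s_{ij}$. So $\varrho$ is locally bounded above by Lemmas \ref{lem:RH} and \ref{lem:small}, and Proposition \ref{prop:psh} applies.
\end{proof}

\subsection{Truncation}
In this subsection $\cH$ is a single generic TERP-structure which is \emph{positive at all scales}. Put
\[
\delta=\min_{i\neq j}|u_i-u_j|,\qquad L_\delta=\log(2+\delta^{-1}).
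\]
The following bound involves neither the $s_{ij}$ nor the size of the $u_i$. The use of exterior products from the two ends of a line is borrowed from Beals and Coifman \cite{BC84}.

\begin{lem}\label{lem:apriori}
The symmetric solution of \eqref{eq:jump} satisfies $|\Phi(z)^{\pm1}|\leq e^{cL_\delta\zz}$.
\end{lem}
\begin{proof}
By symmetry it suffices to bound $\Phi$. By continuity we may assume that $\theta=\arg z$ and $\theta\pm\pi/2$ are not Stokes directions. Keep $z$ fixed and consider $\cH^r$ along the line $r=1+iy$, $y\in\R$. Put
\[
\chi_j(y)=\exp(ru_j/z+\overline{ru_j}\,z)\,\psi_j^\theta(z/r).
\]
In a harmonic frame the $\chi_j(0)$ are the columns of $\Phi(z)$.

The Gram matrix of the $\chi_j(y)$ tends to $1$ as $y\to\pm\infty$. With $\psi^{\arg(z/r)}$ in place of $\psi^\theta$, this is the last assertion of Lemma \ref{lem:small}. The two bases differ by the factors of the Stokes rays between $\theta$ and $\arg(z/r)$. The angle between such a ray and $z/r$ is at most some fixed $\alpha<\pi/2$. After conjugation by the exponentials, the off-diagonal entries of these factors are $O(e^{-|r|\delta\zz\cos\alpha})$, which proves the claim.

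The Higgs field $C$ in the coordinate $r$ has the constant eigenvalues $u_j$. Let $\beta=i(z^{-1}+\bar z)$, so that $|\beta|=\zz$, and order the $u_j$ by increasing $\Re(\beta u_j)$. For a set $I$ of indices let $\chi_I=\bigwedge_{j\in I}\chi_j$, and let $\Pi_I$ be the orthogonal projection onto the span of these vectors. Equation \eqref{eq:ttstar} gives
\[
\frac{d}{dy}\log|\chi_I|=\sum_{j\in I}\Re(\beta u_j)-\Re\tr(\beta C_0\Pi_I)-\Re\tr(\beta C_1\Pi_I).
\]
Since $C_0$ is normal, the difference of the first two terms is $\leq0$ for $I=[1,k]$ and $\geq0$ for $I=[k,m]$. The last term has modulus at most $c\zz\sqrt f$. Integrate from $-\infty$ in the first case and from $+\infty$ in the second. Lemma \ref{lem:simpson}(3), applied on the disc of radius $|r|$ around $r$, yields in both cases
\[
\log|\chi_I(0)|\leq c\zz\int_\R\frac{dy}{|r|(1+\delta|r|)}\leq cL_\delta\zz.
\]
Moreover $|\chi_{[1,m]}(0)|=|\det\Phi(z)|=1$. The Hadamard-Fischer inequality for Gram determinants,
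\[
|\chi_k|\,|\chi_{[1,m]}|\leq|\chi_{[1,k]}|\,|\chi_{[k,m]}|,
\]
now bounds each column of $\Phi(z)$.
\end{proof}

For $I\subset\{1,\ldots,m\}$ let $\cH_I$ be the TERP-structure with data $(u_i,s_{ij})_{i,j\in I}$ and its canonical real structure. In general it is neither a subobject nor a quotient of $\cH$. Call a pair $(i,j)$ \emph{mixed} if exactly one of its members lies in $I$.

\begin{prop}\label{prop:trunc}
Suppose that $s_{ij}=0$ for all mixed pairs with $|u_i-u_j|<R$. Then
\[
\varrho(\cH_I)\leq\max\{0,\log(cL_\delta/R)\}.
\]
\end{prop}
\begin{proof}
Rescaling by $r\geq1$ multiplies $R$ by $r$ and does not increase $L_\delta$. It therefore suffices to show that $\cH_I$ is positive when $R\geq cL_\delta$ for a suitable $c$.

Apply Lemma \ref{lem:apriori} to $\cH^{1/2}$ on both sides of a Stokes ray, at $|z|=1$. This gives $|s_{ij}|\leq e^{cL_\delta+|u_i-u_j|}$. Let $\Phi$ be the symmetric solution for $\cH$, and let $\Gamma$ be the union of the rays of the mixed pairs with $s_{ij}\neq0$. On $\Gamma$ consider the symmetric jump
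\[
J'=\Phi_-\Phi_+^{-1}=1-s_{ij}e^{-|u_i-u_j|\zz}\,\Phi_-E_{ji}\Phi_-^{-1}.
\]
Since $\zz\geq2$, Lemma \ref{lem:apriori} gives $|J'-1|\leq e^{(cL_\delta-R/2)\zz}$. If $R/L_\delta$ is large enough, Lemma \ref{lem:small} provides a symmetric solution $Y$ for $J'$. Then $\Phi'=Y\Phi$ is symmetric, has no jump on $\Gamma$, and has the jumps \eqref{eq:jump} on the other rays.

These remaining jumps commute with the coordinate projection $\Pi$ onto $\C^I$. Hence $\Phi'\Pi\Phi'^{-1}$ is constant. By the two symmetries it is a real orthogonal projection. After multiplying $\Phi'$ by an element of $O(m,\R)$ we may assume that it equals $\Pi$. The $I\times I$ block of $\Phi'$ is then a symmetric solution for $\cH_I$.
\end{proof}

\section{The Landau-Ginzburg model}\label{sec:LG}

Let $\cT^\circ\subset\cT$ be the Zariski open set where $W_y$ is non-degenerate with respect to its Newton polytope and has only Morse critical points $p_1,\ldots,p_m$, with distinct values $u_i$.

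\begin{lem}
The set $\cT^\circ$ is non-empty, and the rays $\R_{>0}(u_j-u_i)$ are distinct for almost every $y$.
\end{lem}
\begin{proof}
A general $W_y$ is non-degenerate by Bertini's theorem. It is Morse by Sard's theorem, since the total critical locus $\{\partial W=0\}$ is a linear space. We have $\partial u_i/\partial y_a=x^a(p_i)$. Polynomials of degree at most three take arbitrary values at four given points, so up to four critical values always have independent differentials. Thus the $u_i$ are distinct functions. For $\{i,j\}\neq\{k,l\}$ the ratio $(u_j-u_i)/(u_l-u_k)$ is not constant, so it is real only on a null set.
\end{proof}

Over $\cT^\circ$ the Fourier-Laplace transformed Brieskorn lattices
\[
\cG_y=\Omega^n(Y_y)[z]\big/(zd+dW_y\wedge)\,\Omega^{n-1}(Y_y)[z]
\]
form a TEP-structure $\cG$; see \cite{DS03} and \cite[Section 3.3]{Ir09a}. Its fiber at $z=0$ is the Jacobian algebra with the residue pairing, and its eigenvalues are the $u_i$. Under the integrals $(-2\pi z)^{-n/2}\int e^{W/z}(\cdot)$, the basis $\psi_i^\theta$ is dual to the Lefschetz thimbles over parallel half-lines. By the Picard-Lefschetz formula, at a generic point $\pm s_{ij}$ is the intersection number of the vanishing cycles of $p_i$ and $p_j$ along the segment $[u_i,u_j]$. In particular the real structure given by the thimbles is the canonical one.

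\begin{thm}[{\cite[Theorem 4.10]{Sa08}}, cf.\ {\cite[Section 11]{HS07}}]\label{thm:sabbah}
The TERP-structure of a convenient non-degenerate Laurent polynomial is pure and polarized.
\end{thm}
Since $\cG_y^r\simeq\cG_{ry}$, every $\cG_y$ is positive at all scales.

Call a critical point $w\in Y_y$ \emph{small} if $\|w\|<1$. Let $b\in\cM_0$. As $y\to b$, a bounded sequence of critical points can accumulate only at $0$. So the small critical points tend to $0$ and the others to infinity. We use the notation of the last section, with $I$ the set of small critical points.

\begin{lem}\label{lem:gap}
For $b\in\cM_0$ there is an $R>0$ such that, for all generic $y$ near $b$, we have $s_{ij}=0$ for every mixed pair with $|u_i-u_j|<R$.
\end{lem}
\begin{proof}
By compactness, $\|\partial W\|$ has a positive lower bound on the shell $Y_y\cap\{1\leq\|w\|\leq2\}$, uniformly for $y$ near $b$. Give $Y_y$ the flat K\"ahler metric of the coordinates $\log x_k$. By non-degeneracy $\|\partial W\|$ tends to infinity at infinity on $Y_y$. Hence vanishing cycles can be transported along $[u_i,u_j]$ by the gradient flow of $\Re(W/(u_j-u_i))$. If $s_{ij}\neq0$ they meet, so a flow line joins $p_i$ to $p_j$.

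Along this line $W$ runs once through the segment. So $|u_i-u_j|$ is the integral of $\|\partial W\|$ with respect to arc length. For a mixed pair the line crosses the shell. The function $\log\|w\|$ is Lipschitz with a constant depending only on $A$, so the length of this crossing is bounded below. Therefore $|u_i-u_j|$ is bounded below.
\end{proof}

\begin{prop}\label{prop:family}
There are a neighborhood $\cN$ of $\cM_0$ in $\overline\cT$ and a variation of TERP-structures $\cG^{sm}$ on $\cN\cap\cT^\circ$ whose fiber at each generic $y$ is $(\cG_y)_I$.
\end{prop}
\begin{proof}
Let $b\in\cM_0$. Choose a neighborhood on which Lemma \ref{lem:gap} holds and all small critical values have modulus less than $\epsilon=R/4m$. Let $y\in\cT^\circ$ lie in this neighborhood. A point $u$ with $|u|\geq R/2$ lies in the strip $|\Im(ue^{-i\theta})|\leq\epsilon$ only for a set of $\theta$ of measure at most $\pi/m$. So there is a non-Stokes direction $\theta$ for which all critical values in the strip have modulus less than $R/2$. This persists near $y$.

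At a generic point near $y$, an off-diagonal entry of $\mathbb S$ is a sum of products $s_{i_0i_1}\cdots s_{i_{k-1}i_k}$ over chains along which $\Im(ue^{-i\theta})$ increases. If both ends are small, the whole chain lies in the strip. By Lemma \ref{lem:gap} its product vanishes unless all its members are small. Thus the Stokes matrix of the truncation is the $I\times I$ submatrix of $\mathbb S$, which is constant. Together with the small critical values it defines a variation near $y$. Any two of these local variations have the same Stokes data on a dense subset of their common domain, so they glue canonically.
\end{proof}

\begin{thm}\label{thm:B}
For every $b\in\cM_0$ the threshold of $\cG^{sm}$ satisfies $\varrho(y)\to-\infty$ as $y\to b$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:simplepsh}, $\varrho$ is plurisubharmonic. The elementary symmetric functions of the $(u_i-u_j)^{-1}$ are rational on $\overline\cT$. Clearing denominators, we find a regular function $g\neq0$ near $b$ which vanishes outside $\cT^\circ$ and satisfies $\delta(y)\geq|g(y)|$. Theorem \ref{thm:sabbah}, Lemma \ref{lem:gap} and Proposition \ref{prop:trunc} give
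\[
\varrho(y)\leq\mathrm{const}+\log\log(2+|g(y)|^{-1})
\]
at generic points near $b$. By the sub-mean value property this holds wherever $g\neq0$. Lemmas \ref{lem:max} and \ref{lem:remove} show that $\gamma=\limsup_{y\to b}\varrho(y)<+\infty$.

As $y\to b$ we also have $y/2\to b$, because $b$ is fixed by scaling. For $y$ close to $b$, the small critical points of $W_y$ and $W_{y/2}$ correspond to each other. Hence $\varrho(y)=\varrho(y/2)-\log2$. This gives $\gamma\leq\gamma-\log2$, so $\gamma=-\infty$.
\end{proof}

\section{Quantum cohomology and the mirror correspondence}\label{sec:QC}

Write $H=H^2(X)\oplus H'$, where $H'$ is the sum of the other degrees and of the twisted sectors, and accordingly $\tau=\tau_2+t$. Let $\mathcal K$ be the open K\"ahler cone. By a neighborhood of the large volume limit we mean a set
\[
U=\{\tau\in H\mid-\Re\tau_2\in\omega_0+\mathcal K,\ \|t\|<\epsilon\},
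\]
where the sectors are orthogonal for the norm. The big quantum product converges on such a set \cite[Section 7]{CCIT20}. The quantum $\mathcal D$-module $\cQ$ is the trivial bundle with fiber $H$, the orbifold Poincar\'e pairing and the connection
\[
\nabla_T=\partial_T+z^{-1}T\star_\tau\quad(T\in H),\qquad\nabla_{z\partial_z}=z\partial_z-z^{-1}E\star_\tau+\mu .
\]
Here $\mu=(\deg-n)/2$, and $E=c_1+\sum(1-\frac12\deg T_j)t_jT_j$ for a homogeneous basis $T_j$ of $H'$. The flow of $E$ for time $\log r$ carries $\cQ_\tau$ to $\cQ_\tau^r$. The group $\Pic(\cX)$ acts on this TEP-structure by the Galois action \cite[Section 2.2]{Ir09a}. The quotient $U/\Pic(X)$ is open in $\Spec\C[\Lambda_+]\times H'$, where $\Lambda_+$ is the intersection of the Mori cone with the lattice dual to $\Pic(X)$.

We use the non-equivariant mirror theorem in the following form. It is due to Coates, Corti, Iritani and Tseng \cite[Theorems 4.28 and 6.11, Section 7]{CCIT20}. The analytic version, in terms of the critical points which tend to the origin, is in \cite[Section 4]{Ir20}.

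\begin{thm}\label{thm:CCIT}
There are a neighborhood $\cB$ of the origin in $\Spec\C[\Lambda_+]\times\C^{A\setminus\{a_i\}}$, with coordinates $(Q,y_a)$, a finite toric map $\pi$ from $\cB$ onto a neighborhood of $p_\cX$, and a holomorphic mirror map $\mathrm{mir}:\cB\to\Spec\C[\Lambda_+]\times H'$. The latter is given by $\tau=\log Q+\tilde\tau(Q,y)$, where $\tilde\tau$ is holomorphic and $\tilde\tau(0,y)=\sum y_a\phi_a+O(y^2)$. Over $\pi^{-1}(\cT^\circ)$ there is a morphism
\[
\Theta:\pi^*\cG[[z]]\longrightarrow\mathrm{mir}^*\cQ[[z]]
\]
which is compatible with the connections and has the following properties.
\begin{enumerate}
\item Modulo $z$, it is the projection of the Jacobian algebra onto the factor of the small critical points, followed by an isomorphism which carries the residue pairing to the Poincar\'e pairing.
\item For $l\in\N^A$, all coefficients of the series $\Theta(w^l\,dx/x)$ extend holomorphically to $\cB$.
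\end{enumerate}
\end{thm}

The series $\Theta$ diverges in general. The next proposition is the comparison of Stokes data that we need.

\begin{prop}\label{prop:mirror}
After shrinking $\cB$, the TEP-structures $\pi^*\cG^{sm}$ and $\mathrm{mir}^*\cQ$ are isomorphic over $\pi^{-1}(\cT^\circ)$.
\end{prop}
\begin{proof}
We mark the data of $\mathrm{mir}^*\cQ$ with a prime. By Theorem \ref{thm:CCIT}(1) it is simple, with eigenvalues $u_i$, $i\in I$. The uniqueness of formal flat sections gives $\Theta\hat\psi_i=\hat\psi'_i$ for $i\in I$, with suitable signs, and $\Theta\hat\psi_i=0$ otherwise. Hence $\Theta$ is locally uniformly of Gevrey class one on $\pi^{-1}(\cT^\circ)$. It is also Borel summable in every non-Stokes direction $\theta$ of $\cG$, and its sum satisfies $\Theta^\theta\psi_i^\theta=\psi_i'^{\,\theta}$ for $i\in I$.

Choose finitely many forms $w^l\,dx/x$ which generate $\cG$, and write $\sum\Theta_{l,k}z^k$ for their images. Apply Lemma \ref{lem:max} to the functions $\log\|\Theta_{l,k}\|$, with $g$ vanishing outside $\pi^{-1}(\cT^\circ)$. The Gevrey estimate on the compact set $K$ then gives
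\[
\|\Theta_{l,k}\|\leq\mathrm{const}\cdot R^{-k}k!
\]
on a whole neighborhood of the origin, for some $R>0$. Shrink this neighborhood so that $|u_i-u_j|<R/2$ for $i,j\in I$.

Take a generic point and $i,j\in I$. The Borel transform of $\Theta$ converges on the disc of radius $R$. So the two lateral sums along the ray $\R_{>0}(u_j-u_i)$ satisfy $\Theta^+-\Theta^-=O(e^{-R/(2|z|)})$ on this ray. We have
\[
s'_{ij}\psi'^{\,-}_j=\Theta^+\psi_i^+-\Theta^-\psi_i^-=(\Theta^+-\Theta^-)\psi_i^++s_{ij}\psi'^{\,-}_j.
\]
Multiply by $e^{u_j/z}$ and let $z\to0$ along the ray. The first term on the right tends to $0$, so $s'_{ij}=s_{ij}$. Thus both structures have the same Stokes data.
\end{proof}

\begin{thm}\label{thm:A}
Let $\cX$ be any projective toric orbifold. Its big quantum $\mathcal D$-module has a canonical real structure, which is invariant under the Galois action. The threshold is plurisubharmonic on a neighborhood $U$ of the large volume limit and tends to $-\infty$ at this limit. In particular, for small $U$, the structure $\cQ_\tau^r$ is pure and polarized for all $\tau\in U$ and all $|r|\geq1$.
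\end{thm}
\begin{proof}
By Proposition \ref{prop:mirror}, $\cQ$ has a simple point with real $s_{ij}$. So the canonical real structure exists, and every automorphism of the TEP-structure preserves it. By Theorem \ref{thm:B} and Lemma \ref{lem:remove}, $\varrho\circ\mathrm{mir}$ tends to $-\infty$ at the origin of $\cB$, on the whole locus where $Q$ lies in the open torus.

The $\phi_a$ with $a\in A\setminus\{a_i\}$ span $H/H^2(X)$. Restrict the $y_a$ to a linear subspace which maps isomorphically onto $H/H^2(X)$. Then $\mathrm{mir}$ becomes an endomorphism of the germ $(\Spec\C[\Lambda_+]\times H',0)$ which is bijective on the Zariski tangent space, hence an automorphism. So $\varrho$ tends to $-\infty$ at the large volume limit. It is plurisubharmonic near this limit by Proposition \ref{prop:psh}.
\end{proof}

From now on $U$ is chosen so that $\varrho<0$ on $U$.

\section{Crepant transformations and global existence}\label{sec:global}

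\subsection{Gluing}

\begin{thm}\label{thm:crepant}
Let $\cX_1,\ldots,\cX_k$ be projective toric orbifolds, each of which differs from the next by a crepant transformation. There are a connected open set $\cM\subset\cT$ and a variation of pure and polarized TERP-structures on $\cM$ with the following properties.
\begin{enumerate}
\item $\cM$ contains all points of $\cT^\circ$ in a neighborhood of the component of $\cM_0$ through the $p_{\cX_i}$.
\item $\cM$ contains all points of $\cT$ near each $p_{\cX_i}$. On the chart of Theorem \ref{thm:CCIT} the variation is the pull-back of the $tt^*$-geometry of $\cX_i$ under the mirror map.
\item All rescalings with $|r|\geq1$ are pure and polarized.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:M0} the $p_{\cX_i}$ lie in one component of $\cM_0$. By Theorem \ref{thm:B} this component has a connected neighborhood $\cN'\subset\cN$ such that the threshold of $\cG^{sm}$ is negative on $\cN'\cap\cT^\circ$. The latter set is connected since $\overline\cT$ is normal.

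Near $p_{\cX_i}$ the map $\pi$ is \'etale over $\cT$, and $\mathrm{mir}^*\cQ$ extends $\pi^*\cG^{sm}$ to $\pi^{-1}(\cT)$. An extension of a TEP-structure across a hypersurface is unique, by flatness for $z\neq0$ and by Hartogs' theorem along $z=0$. So this extension descends to $\cT$. It has negative threshold near $p_{\cX_i}$ by Theorem \ref{thm:A}. We let $\cM$ be the union of $\cN'\cap\cT^\circ$ with these sets.
\end{proof}

\subsection{The boundary of the $tt^*$-geometry}
Let $V\subset H$ be a graded subspace containing $H^2(X)$. The main examples are $H^2(X)$ and $H^{\leq2}_{orb}(\cX)$. Let $T_1,\ldots,T_e$ be a homogeneous basis of $V\cap H'$, and fix a K\"ahler class $\omega$. For $\alpha=(d,k)\in\Lambda_+\times\N^e$ put
\[
\tau^\alpha=e^{\tau_2\cdot d}t^k,\qquad|\alpha|=\omega\cdot d+\sum k_j,\qquad\deg\alpha=c_1\cdot d+\sum k_j\big(1-\tfrac12\deg T_j\big).
\]
We say that $\alpha\neq0$ \emph{occurs} if the genus zero invariant $\langle\gamma,\gamma',T_1^{\otimes k_1},\ldots,T_e^{\otimes k_e}\rangle_{0,d}$ is non-zero for some $\gamma,\gamma'\in H$.

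\begin{defn}\label{def:slope}
Let $s_V(\omega)\in(0,\infty]$ be the supremum of all $s\geq0$ such that
\begin{enumerate}
\item $\omega+s'c_1$ is Lefschetz for $0\leq s'\leq s$, and
\item $|\alpha|+s\deg\alpha\geq0$ for every $\alpha$ which occurs.
\end{enumerate}
\end{defn}
It is positive because $\deg\alpha/|\alpha|$ is bounded.

We recall the fundamental solution from \cite[Proposition 2.4]{Ir09a}. On $U\cap V$ it has the form
\[
L=Se^{-\tau_2/z},\qquad S=1+\sum_{\alpha\neq0}S_\alpha(z)\tau^\alpha,\qquad S_\alpha\in z^{-1}\mathrm{End}(H)[z^{-1}].
\]
It converges for $z\neq0$ and preserves the pairing. The flat sections are $Lz^{-\mu}z^{c_1}\gamma$ with $\gamma\in H$. By homogeneity, the rescaling by $r=e^\zeta$ is described by the same formulas, with $\tau_2+\zeta c_1$ in the exponential and with $S$ replaced by
\[
S^\zeta=1+\sum S_\alpha(z)e^{\zeta\deg\alpha}\tau^\alpha=r^{-\mu}S(z/r)r^\mu.
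\]
The coefficient $S^{(1)}$ of $z^{-1}$ in $S$ involves exactly those $\alpha$ which occur. For the derivation $\partial\tau^\alpha=|\alpha|\tau^\alpha$, flatness reads $z\partial S+[\omega,S]=(\partial S^{(1)})S$. By induction on $|\alpha|$, every $\alpha$ with $S_\alpha\neq0$ is a sum of occurring ones.

A real structure on $\cQ|_{U\cap V}$ is given by a real form $H_\R$ of the space $H$ of flat sections. The Galois action of $\xi\in\Pic(\cX)$ on this space is $e^{-2\pi ic_1(\xi)}e^{2\pi if_v(\xi)}$ on $H^*(X_v)$. We call the real structure \emph{invariant} if $H_\R$ is stable under these operators. The canonical real structure is invariant, and so is the $\widehat\Gamma$-real structure of \cite{Ir09a}.

Let $H_\R$ be invariant, with conjugation $\kappa$. The semisimple and unipotent parts of the Galois operators are real. Hence $\kappa$ maps $H^*(X_v)$ to $H^*(X_{v'})$ and anticommutes with $H^2(X,\R)$. As $H^*(X_v)$ is generated by $1_v$, the map $\kappa$ does not lower the ordinary degree. Let $\sfh$ act on $H^{2p}(X_v)$ by $p-n_v/2$. Then $R^{-\sfh}\kappa R^{\sfh}$ converges for $R\to\infty$ to an involution $\kappa_\infty$ which maps $H^{2p}(X_v)$ to $H^{2p}(X_{v'})$. Let $H_\R^\infty$ be its real form. This rescaling is the usual one for nilpotent orbits, cf.\ \cite{He03,Ir09b}.

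For $\lambda\in H^2(X,\R)$ we define a \emph{model} $\cH(\lambda)$. Over $\C^*_z$ it is the trivial bundle with fiber $H$ and the Poincar\'e pairing. It is extended over $z=0$ by the frame $e^{-\lambda/z}$, and its real form on $|z|=1$ is $z^{-\mu}H_\R^\infty$.

\begin{lem}\label{lem:model}
The model $\cH(\lambda)$ is pure if and only if $\lambda$ is Lefschetz.
\end{lem}
\begin{proof}
Since $\iota_v+\iota_{v'}=n-n_v$, the conjugation on $|z|=1$ is $z^{-\mu}\kappa_\infty z^\mu=z^{-2\sfh}\kappa_\infty$. Up to a constant right factor, the transition function is therefore $e^{2\lambda/z}z^{-2\sfh}$. If $\lambda$ is Lefschetz, then $\lambda$ and $2\sfh$ belong to an $\mathfrak{sl}_2$-triple. The transition function is then the image of
\[
\begin{pmatrix}z^{-1}&2\\0&z\end{pmatrix}=\begin{pmatrix}1&0\\z/2&1\end{pmatrix}\begin{pmatrix}z^{-1}&2\\-1/2&0\end{pmatrix},
\]
so the bundle is trivial. Otherwise there is a non-zero $\gamma\in H^{2p}(X_v)$ with $\lambda^k\gamma=0$, where $k=n_v-2p>0$. Then $e^{2\lambda/z}z^{-2\sfh}(z^{-1}\gamma)=z^{k-1}e^{2\lambda/z}\gamma$ is a polynomial. It defines a non-zero global section which vanishes at infinity, so the bundle is not trivial.
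\end{proof}

For large $R$ put
\[
\Omega_R=\{\tau\in V\mid\Re\tau_2=-R\omega,\ |t_j|=e^{-R}\},\qquad\overline\varrho(R)=\sup_{\Omega_R}\varrho .
\]
Modulo $\Pic(X)$ the set $\Omega_R$ is a compact torus, so we may keep $\Im\tau_2$ bounded.

\begin{prop}\label{prop:slope}
For every invariant real structure with $\varrho<0$ near the large volume limit in $V$,
\[
\lim_{R\to\infty}\overline\varrho(R)/R=-s_V(\omega).
\]
\end{prop}
\begin{proof}
Write $s_*=s_V(\omega)$. For $\tau\in\Omega_R$ and $s\geq0$ consider the rescaling of $\cQ_\tau$ by $e^{-sR}$. Trivialize it over $\C^*_z$ by its fundamental solution, and then apply $R^{-\sfh}$, which preserves the pairing and commutes with $\mu$. On $|z|=1$ the operator $z^{c_1}$ preserves $H_\R$. So the real form becomes $z^{-\mu}R^{-\sfh}H_\R$, and the extension over $z=0$ is given by the frame $M_s\tilde S_s^{-1}$, where
\[
M_s=\exp\Big(\frac{\tau_2-sRc_1}{Rz}\Big),\qquad\tilde S_s=R^{-\sfh}S^{-sR}R^{\sfh}.
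\]
Clearly $M_s\to e^{-(\omega+sc_1)/z}$ as $R\to\infty$. If $s<s_*$ and $S_\alpha\neq0$, then $|\alpha|+s\deg\alpha\geq(1-s/s_*)|\alpha|$. By Cauchy's estimate the $S_\alpha$ grow at most exponentially in $|\alpha|$, so $\tilde S_s\to1$. Thus our structure converges to $\cH(\omega+sc_1)$, uniformly in $\tau$ and locally uniformly in $s\in[0,s_*)$.

\emph{Upper bound.} These models are pure by Lemma \ref{lem:model}. The model for $s=0$ is positive by Lemma \ref{lem:limit}(1), since $\cQ_\tau$ is. The signature is locally constant, so all models with $s<s_*$ are positive. By Lemma \ref{lem:limit}(1) again, for each $s<s_*$ and large $R$ all rescalings with $e^{-sR}\leq|r|\leq1$ are positive. Together with $\varrho<0$ this gives $\overline\varrho(R)\leq-sR$.

\emph{Lower bound.} Suppose that $\overline\varrho(R)<-(s_*+2\epsilon)R$ for some $\epsilon>0$ and a sequence $R\to\infty$. The operator $E\star_\tau$ tends exponentially fast to the nilpotent operator $c_1$. After decreasing $\epsilon$, its eigenvalues $u_i$ are therefore $O(e^{-2\epsilon R})$ on $\Omega_R$. The Higgs field $C$ in the coordinate $\zeta=\log r$ has eigenvalues $e^\zeta u_i$. Let $0\leq s\leq s_*+\epsilon$. Lemma \ref{lem:simpson}(2), on the disc of radius $\epsilon R$ around $\zeta=-sR$, gives $|C|=O(1/R)$ at the center.

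Choose harmonic frames $\be_s$ which are $D$-parallel in $s$. Our trivialization is flat in $\zeta$, so \eqref{eq:ttstar} shows that $\be_s^{-1}\partial_s\be_s$ is bounded on $|z|=1$. Also $\be_0^{\pm1}$ is bounded, by Lemma \ref{lem:limit}(1). Hence the loops $\be_s^{\pm1}$ are bounded and Lipschitz in $s\in[0,s_*+\epsilon]$, uniformly in $R$ and $\tau$.

By Lemma \ref{lem:limit}(2), the models with $s<s_*$ have uniformly bounded harmonic frames. By the same lemma the model for $s_*$ is positive. So $\omega+s_*c_1$ is Lefschetz, and the first condition of Definition \ref{def:slope} holds slightly beyond $s_*$.

We show that the second one does too. Write $g_s=M_s^{-1}\be_s=\tilde S_s^{-1}B_s$, with $B_s$ entire and invertible. The loops $g_s^{\pm1}$ are also uniformly bounded and Lipschitz. Put $s_\pm=s_*\pm\eta$ and
\[
G=g_{s_+}g_{s_-}^{-1}\tilde S_{s_-}^{-1}.
\]
Recall that $\tilde S_{s_-}\to1$. So for small fixed $\eta>0$ and large $R$, the operator norm of $G-1$ on $|z|=1$ is at most $1/2$, for all $\tau\in\Omega_R$. The product $\tilde S_{s_+}G=B_{s_+}B_{s_-}^{-1}$ is entire. Therefore $\tilde S_{s_+}-1$ is the negative Fourier part of $\tilde S_{s_+}(1-G)$, and in $L^2$ of the circle
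\[
\|\tilde S_{s_+}\|\leq\|1\|+\tfrac12\|\tilde S_{s_+}\|.
\]
It follows that $\|S^{-s_+R}\|=O(R^n)$ uniformly on $\Omega_R$. Taking Fourier coefficients on the torus $\Omega_R/\Pic(X)$ gives
\[
\|S_\alpha\|\,e^{-R(|\alpha|+s_+\deg\alpha)}=O(R^n).
\]
Hence $|\alpha|+s_+\deg\alpha\geq0$ whenever $\alpha$ occurs. This contradicts the definition of $s_*$.
\end{proof}

\subsection{Global $tt^*$-geometry}
An \emph{analytic continuation} of $\cQ|_{U\cap V}$ is a TEP-structure on a connected complex manifold which, over some non-empty open set, is isomorphic to an open part of $\cQ|_{U\cap V}$. An example is the union of all Euler orbits through $U\cap V$, where the quantum product converges by homogeneity. Under the hypotheses of \cite{MR16}, the Landau-Ginzburg family constructed there is another.

\begin{lem}\label{lem:simpleV}
If $V$ generates $H$ under the orbifold cup product, then $U\cap V$ contains a simple point.
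\end{lem}
\begin{proof}
Write $\tau_2=\sum h_a\log q_a$, where the $h_a$ are ample Cartier classes forming a basis of $H^2(X)$. The quantum product is holomorphic in $(q,t)$ near $0$. Let $\cL$ be the relative spectrum of the big quantum algebra, embedded in the logarithmic cotangent bundle. It is finite and flat over the base, with one point above the origin. Over semisimple points it is the union of the graphs of the $du_i$. Simple points are dense, so $\cL$ is reduced and generically Lagrangian. Therefore the Hamiltonian vector field of any function vanishing on $\cL$ is tangent to $\cL$.

Extend $T_1,\ldots,T_e$ to a basis of $H'$. By Nakayama's lemma, each $T_j$ with $j>e$ equals on $\cL$ a polynomial $F_j$ in the elements of $V$, with holomorphic coefficients. The Hamiltonian vector fields $\xi_j$ of $T_j-F_j$ satisfy $\xi_j(t_k)=\delta_{jk}$ for $j,k>e$. Their flows identify the germ of $\cL$ with the product of $\cL|_V$ and a smooth germ. So $\cL|_V$ is reduced, and the quantum algebra is semisimple at a general point of $V$ near the limit. As $V$ generates it, the restrictions $du_i|_V$ are distinct there. Hence the $u_i|_V$ are distinct functions.
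\end{proof}

\begin{thm}\label{thm:main}
Let $\cX$ be a projective toric orbifold, and let $V\subset H^*_{orb}(\cX)$ be a graded subspace containing $H^2(X)$. The following are equivalent.
\begin{enumerate}
\item For some invariant real structure, $\cQ_\tau^r$ is pure and polarized for all $r\in\C^*$ and all $\tau\in V$ near the large volume limit.
\item For the canonical real structure, $\cQ_\tau^r$ is pure and polarized for all $r\in\C^*$ and all $\tau\in U\cap V$.
\item No $\alpha$ with $\deg\alpha<0$ occurs, and for one (equivalently, for every) K\"ahler class $\omega$ the class $\omega+sc_1$ is Lefschetz for all $s\geq0$.
\end{enumerate}
If $V$ generates $H^*_{orb}(\cX)$, in particular if $\cX$ is a manifold, they are also equivalent to:
\begin{enumerate}
\item[(4)] Every analytic continuation of $\cQ|_{U\cap V}$, with its canonical real structure, is a variation of pure and polarized TERP-structures.
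\end{enumerate}
If the conditions fail, then the points of $U\cap V$ at which the canonical real structure is pure and polarized at all scales form a pluripolar set.
\end{thm}
\begin{proof}
Condition (3) for a given $\omega$ says that $s_V(\omega)=\infty$. Clearly (2) implies (1). By Proposition \ref{prop:slope}, (1) implies (3) for every $\omega$.

Assume (3) for one $\omega$, and take the canonical real structure. By Theorem \ref{thm:A}, $\varrho$ is plurisubharmonic on $U\cap V$. In the coordinates $(\tau_2,\log t_j)$ it is periodic in the imaginary directions, and $\overline\varrho(R)$ is its supremum over these directions. Hence $\overline\varrho$ is either convex or identically $-\infty$. By Proposition \ref{prop:slope} we have $\overline\varrho(R)/R\to-\infty$, which is impossible for a finite convex function. So $\varrho=-\infty$ on $\Omega_R$. This set is totally real of maximal dimension and is therefore not pluripolar. As $U\cap V$ is connected, (2) follows.

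Let $V$ generate $H$ and assume (2). By Lemma \ref{lem:simpleV}, the simple points of an analytic continuation form the complement of a proper analytic subset, and the canonical real structure is defined. On this connected set $\varrho$ is plurisubharmonic by Corollary \ref{cor:simplepsh}. It equals $-\infty$ on an open subset, hence at all simple points. By Lemma \ref{lem:remove} it equals $-\infty$ everywhere, which proves (4). Conversely, (4) applied to the union of the Euler orbits gives (2).

The last assertion holds because $\varrho$ is then plurisubharmonic and not identically $-\infty$.
\end{proof}

If $c_1$ is nef and $V\subset H^{\leq2}_{orb}(\cX)$, condition (3) is evident. This recovers the global existence in \cite{RS15,MR16}. In low dimension the criterion involves only the cohomology ring.

\begin{cor}
Let $X$ be a projective toric manifold of dimension at most three. Its small quantum $\mathcal D$-module has global $tt^*$-geometry, in the sense of Theorem \ref{thm:main}(4), if and only if $\omega+sc_1$ is Lefschetz for all $s\geq0$. For a surface this holds if and only if the fan has at most twelve rays.
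\end{cor}
\begin{proof}
Suppose that $\langle\gamma,\gamma'\rangle_{0,d}\neq0$ with $c_1\cdot d<0$. The dimension axiom gives $\deg\gamma+\deg\gamma'<2n-2\leq4$. So one insertion is a multiple of the unit, which contradicts the string equation. For a surface with $k$ rays we have $\omega^2>0$, $\omega\cdot c_1>0$ and $c_1^2=12-k$. Thus $(\omega+sc_1)^2$ has no zero with $s\geq0$ exactly when $k\leq12$.
\end{proof}

A smooth toric surface with nef $c_1$ has at most nine rays. One with twelve rays has $c_1^2=0$, so it is not even deformation equivalent to a weak Fano surface.

\begin{rem}
The two conditions in Theorem \ref{thm:main}(3) are independent. Let $X=\PP(\cO\oplus\cO(k))$ over $\PP^2$ with $k\geq4$. The first condition holds since $n=3$. For some $s>0$ the class $\omega+sc_1$ restricts to zero on the negative section. It then annihilates the class of this section and is not Lefschetz.

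Now let $X$ be the toric $\PP^3$-bundle over $\PP^1$ which has a section with normal bundle $\cO(-1)^{\oplus3}$. Its cohomology is $\C[h,\xi]/(h^2,\xi(\xi-h)^3)$, its nef cone is spanned by $h$ and $\xi$, and $c_1=4\xi-h$. The class $\xi'=\xi-\frac34h$ satisfies $\xi'^4=0$, and $c_1=4\xi'+2h$. This identifies the ring with that of $\PP^1\times\PP^3$, and every $\omega+sc_1$ with a K\"ahler class there. So the second condition holds. But the section is unobstructed, is the only curve in its class $d$, and has $c_1\cdot d=-1$. Hence $\langle h,h\rangle_{0,d}=1$, and the first condition fails.
\end{rem}

\begin{rem}
In the weak Fano situation of \cite{Ir09a}, the canonical real structure is the $\widehat\Gamma$-real structure, since both are given by Lefschetz thimbles. We neither prove nor use this identification in general. The obstruction in Theorem \ref{thm:main} applies to both structures, because both are invariant.
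\end{rem}

\end{document}
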